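\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cA}{{\cal A}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{CPT Violating Decoherence and LSND: a solution that need not switch off at high energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three-flavor decoherence models of LSND have either conflicted with reactor or accelerator data, or confined the decoherence to a window of energies. We show that no window is needed. A single Lindblad operator, proportional to a projector and acting only on antineutrinos, reproduces the LSND and KARMEN probabilities of the best windowed model with a rate that grows as a power of the energy. It is completely positive and preserves the KamLAND spectral distortion. At high energy the quantum Zeno effect protects muon antineutrino oscillations, and leaves room for the MiniBooNE antineutrino excess. Conversely, we prove that the observed survival dip forces every sufficiently strong dissipator with Hermitian Lindblad operators to be close to this projector form. The model predicts $\bar\nu_e\to\bar\nu_\tau$ conversion of about $8\%$ at short baselines. All results are analytic, with error bounds; no global fit is performed.
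\end{abstract}

\maketitle

\section{Introduction: The LSND puzzle and the fate of decoherence at high energy}

If space-time fluctuates at short distances, a particle crossing it may behave as an open system. Pure states then evolve into mixed ones~\cite{ehns}, and the usual grounds for CPT invariance are lost~\cite{wald}. Such effects are normally expected to grow with energy, and neutrino oscillations are among their most sensitive probes.

LSND reported $\bar\nu_\mu\to\bar\nu_e$ conversion with probability $(2.6\pm0.8)\times10^{-3}$, at $L\simeq30$~m and $E\simeq20$--$53$~MeV~\cite{lsnd}. Its direct test by JSNS$^2$ is not yet conclusive~\cite{jsns}. Barenboim and Mavromatos~\cite{bm} proposed to explain the signal with three flavors, standard masses, and decoherence in the antineutrino sector alone. Their model erased the spectral distortion seen by KamLAND~\cite{kamland}, and kept probabilities positive only in a restricted range. They suggested that other energy dependences or non-diagonal terms might do better.

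Later work followed mainly the first suggestion, and its lesson appeared to be that decoherence must disappear above the LSND energies. The most successful model, due to Bakhti, Farzan and Schwetz~\cite{bfs}, suppresses the rate on both sides of the LSND range. IceCube, meanwhile, now limits an energy-independent rate to $2.4\times10^{-15}$~eV, and constrains rates growing as $E$, $E^2$ and $E^3$ as well~\cite{icecube}. Both of these analyses use dissipators that are diagonal in the mass basis.

Here we follow the second suggestion and obtain two results. The first is a non-diagonal model that explains LSND and preserves the KamLAND distortion, although its rate never decreases with energy and exceeds $10^{-3}$~eV above $0.5$~GeV. To our knowledge no such model was known. The second is a converse: strong decoherence at accelerator energies, with any number of Hermitian Lindblad operators, must have essentially the form of this model.

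We compare with experiment by bounding the distance between our probabilities and ones already confronted with data. All numbers are evaluations of closed formulas. Where this method does not settle the comparison, we say so.

\section{Decoherence Models of LSND: Brief Review}

At fixed energy the antineutrino density matrix obeys the Lindblad equation~\cite{lindblad}
\begin{equation}
\frac{d\rho}{dx}=-i[H,\rho]-\cA\rho,\qquad
\cA\rho=\frac12\sum_k[b_k,[b_k,\rho]].
\label{lind}
\end{equation}
As in~\cite{bm,bfs}, the $b_k$ are Hermitian, so that entropy cannot decrease. They may depend on $E$ but not on $x$. The Hamiltonian is the standard one,
\begin{equation}
H=\Delta_{21}\ket2\bra2+\Delta_{31}\ket3\bra3-V(x)\ket e\bra e ,
\label{ham}
\end{equation}
with $\Delta_{ij}=\Delta m^2_{ij}/2E$ and $|\langle\alpha|i\rangle|=|U_{\alpha i}|$. Kets and probabilities $P_{\alpha\beta}$ refer to antineutrinos throughout. Neutrinos are taken to have $\cA=0$, so all their oscillations, solar ones included, are standard.

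We write $\Delta$ for an upper bound on the spread of the eigenvalues of $H$ along the path. After subtracting a multiple of the identity, $\|H\|\le\Delta/2$. For numerical values we take normal ordering, $\Delta m^2_{31}=2.5\times10^{-3}$~eV$^2$, $\Delta m^2_{21}=7.5\times10^{-5}$~eV$^2$, $\sin^2\theta_{12}=0.31$, $\sin^2\theta_{13}=0.022$ and $\theta_{23}=\pi/4$. Then $\Delta=\Delta_{31}+V_{\max}$ will do. The potential is $5.4\times10^{-4}$~km$^{-1}$ in the crust and below $2.4\times10^{-3}$~km$^{-1}$ anywhere in the Earth.

The simplest dissipator singles out one unit vector $\ket v$. Put $\Pi=\ket v\bra v$, $Q=1-\Pi$ and $R=1-2\Pi$. The operator $b=\sqrt{2\Gamma}\,\Pi$ gives
\begin{equation}
\cA\rho=\Gamma(\Pi\rho Q+Q\rho\Pi)=\frac\Gamma2(\rho-R\rho R).
\label{proj}
\end{equation}
This evolution is completely positive for every $\Gamma\ge0$.

Several earlier models are of this kind, with $\ket v$ a mass eigenstate. That of~\cite{bm} is (\ref{proj}) with $\ket v=\ket1$, plus a weak isotropic damping. Farzan, Schwetz and Smirnov~\cite{fss} pointed out that it and its successor~\cite{bmsw} exceed the NuTeV appearance limit~\cite{nutev}. They took $\ket v=\ket3$ and $\Gamma\propto E^{-4}$, a choice later excluded by the reactor measurements of $\theta_{13}$. Ref.~\cite{bfs} keeps $\ket v=\ket3$, for which
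\begin{equation}
P_{\mu e}\simeq|U_{e3}|^2(1-e^{-\Gamma L})
\label{bfsP}
\end{equation}
at short baselines. Its best fit has $|U_{e3}|^2=0.0217$ and
\begin{equation}
\Gamma=10~{\rm km}^{-1}\left[e^{-(E/56\,{\rm MeV})^2}-e^{-(E/20\,{\rm MeV})^2}\right]^2 .
\label{bfsG}
\end{equation}
This describes LSND and KARMEN~\cite{karmen} together. It cannot be extended to the MiniBooNE excess~\cite{miniboone} without damaging long-baseline oscillations~\cite{bfs}.

Our construction draws on two known ideas. One is that strong damping confines the evolution to subspaces without destroying the coherence inside them. This is quantum Zeno dynamics~\cite{zeno}, for which general error bounds exist~\cite{zenobounds}; its freezing effect on neutrino oscillations is also familiar~\cite{stodolsky}. The other is that a large rank-one term in the \emph{Hamiltonian} can be hard to see. Friedland, Lunardini and Maltoni found this for matter potentials in the $e$--$\tau$ plane~\cite{flm}. De Gouv\^ea and Grossman used a Lorentz-violating term for a single state to address LSND, and noted that this state may be chosen orthogonal to $\nu_3$~\cite{dgg}.

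\section{Leaving the mass basis: Combining Oscillations with a Single Projector}

We now let $\ket v$ be arbitrary and write $v_\alpha=\langle\alpha|v\rangle$. Three regimes will be needed. The bounds below hold for any density profile.

\emph{Weak damping.} By the last form in (\ref{proj}), the evolution is an average over histories. In each history, standard propagation is interrupted by reflections $R$ at the points of a Poisson process of rate $\Gamma/2$. With probability $e^{-\Gamma L/2}$ there is no reflection. Hence
\begin{equation}
|P_{\alpha\beta}-P^{\rm std}_{\alpha\beta}|\le1-e^{-\Gamma L/2}\le\Gamma L/2 .
\label{weak}
\end{equation}

\emph{Short baselines.} In a history with $n$ reflections, the amplitude differs from $\bra\beta R^n\ket\alpha$ by at most $\int\|H\|dx\le\Delta L/2$. For $\alpha\ne\beta$, that matrix element vanishes for even $n$ and has modulus $2|v_\alpha v_\beta|$ for odd $n$. Odd $n$ occurs with probability $(1-e^{-\Gamma L})/2$. Squaring and averaging gives
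\begin{gather}
P_{\alpha\beta}=2|v_\alpha v_\beta|^2(1-e^{-\Gamma L})+\epsilon_S,\label{short}\\
|\epsilon_S|\le|v_\alpha v_\beta|(1-e^{-\Gamma L})\Delta L+(\Delta L)^2/4 .\nonumber
\end{gather}
However large $\Gamma$ is, the conversion saturates at a level set by the direction of $\ket v$.

\emph{Strong damping.} Let $W$ be the evolution operator generated by $H_Q=QHQ$ on the plane orthogonal to $\ket v$. We claim that
\begin{gather}
P_{\alpha\beta}=|v_\alpha v_\beta|^2+|\bra\beta WQ\ket\alpha|^2+\epsilon,\label{zeno}\\
|\epsilon|\le\epsilon_Z\equiv\frac12e^{-\Gamma L}+\frac\Delta\Gamma\Big(1+\frac{\Delta L}2\Big).\nonumber
\end{gather}

To prove this, set $\rho_Q=Q\rho Q$, $q=\bra v\rho\ket v$ and $h=\bra vH\ket v$, and define the vectors $u=Q\rho\ket v$ and $g=QH\ket v$. Note that $\|g\|\le\Delta/2$. The blocks of (\ref{lind}) are
\begin{align}
u'&=-\Gamma u-i(H_Q-h)u-i(q-\rho_Q)g,\nonumber\\
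\rho_Q'&=-i[H_Q,\rho_Q]-i(gu^\dagger-ug^\dagger),\label{blocks}\\
q'&=-i(g^\dagger u-u^\dagger g).\nonumber
\end{align}
Since $\|q-\rho_Q\|\le1$ and $\|u(0)\|\le1/2$, the first line implies
\begin{equation}
\|u(x)\|\le\frac12e^{-\Gamma x}+\frac{\Delta}{2\Gamma}.
\label{ubound}
\end{equation}
Without their terms in $u$, the other two lines give exactly the first two terms of (\ref{zeno}). The terms in $u$ form a traceless source of trace norm at most $4\|g\|\|u\|\le2\Delta\|u\|$. Unitary evolution preserves this norm, so by (\ref{ubound}) the accumulated error has trace norm at most $(\Delta/\Gamma)(1+\Delta L)$. It changes a probability by at most half that amount. The off-diagonal block contributes at most $\|u(L)\|$ directly. Adding the two gives $\epsilon_Z$.

\emph{The protected plane.} We choose the plane orthogonal to $\ket v$ to be the one in which a muon antineutrino oscillates at the atmospheric frequency. Let $\ket{v_0}$ be the unit vector orthogonal to both $\ket\mu$ and $\ket3$. Let $\ket w$ be the normalized component of $\ket3$ orthogonal to $\ket\mu$. Then
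\begin{equation}
s^2\equiv|\langle e|w\rangle|^2=\frac{|U_{e3}|^2}{1-|U_{\mu3}|^2}=0.043,
\end{equation}
and $|\langle e|v_0\rangle|^2=c^2\equiv1-s^2$.

Take $\ket v=\ket{v_0}$. The protected plane contains $\ket3$, and $Q\ket2$ lies along the direction in that plane orthogonal to $\ket3$. Its squared length is $\kappa=|U_{\mu2}|^2/(1-|U_{\mu3}|^2)$. Also $Q\ket e$ lies along $\ket w$. Up to a constant, therefore,
\begin{gather}
H_Q=\Delta_{\mu\mu}\ket3\bra3-Vs^2\ket w\bra w,\label{HQ}\\
\Delta_{\mu\mu}=\Delta_{31}-\kappa\Delta_{21}.\nonumber
\end{gather}
The splitting that appears is precisely the effective splitting $\Delta m^2_{\mu\mu}/2E$ of standard muon neutrino disappearance~\cite{npz}.

With $T=|\bra wW\ket\mu|^2$, Eq.~(\ref{zeno}) gives, up to $\epsilon_Z$,
\begin{gather}
P_{\mu\mu}=1-T,\qquad P_{\mu e}=P_{e\mu}=s^2T,\nonumber\\
P_{e\tau}=s^2c^2(2-T).\label{limit}
\end{gather}
At constant density, with $\sin^2\vartheta=|U_{\mu3}|^2$,
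\begin{gather}
T=\frac{\Delta_{\mu\mu}^2\sin^22\vartheta}{\Delta_m^2}\sin^2\frac{\Delta_mL}2,\label{T}\\
\Delta_m^2=(\Delta_{\mu\mu}\cos2\vartheta-Vs^2)^2+\Delta_{\mu\mu}^2\sin^22\vartheta .\nonumber
\end{gather}

In vacuum, the appearance probability is thus the standard leading term, $4|U_{e3}U_{\mu3}|^2\sin^2(\Delta_{\mu\mu}L/2)$. The survival probability agrees with the exact three-flavor one to within $(\Delta_{21}L)^2/4$, or $2\times10^{-3}$ at the first oscillation maximum. Indeed, the two survival amplitudes differ only by the replacement of $1-\kappa+\kappa e^{-i\Delta_{21}L}$ with $e^{-i\kappa\Delta_{21}L}$, and these differ by at most $\kappa(1-\kappa)(\Delta_{21}L)^2/2$.

\emph{Tilting the plane.} Since $\langle\mu|v_0\rangle=0$, this choice gives no LSND signal. We therefore take
\begin{equation}
\ket v=\cos\eta\,\ket{v_0}+\sin\eta\,\ket\mu,\qquad0\le\eta\le\pi/2,
\label{tilt}
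\end{equation}
for which the short-baseline probability is
\begin{equation}
P_{\mu e}=\frac{c^2}2\sin^22\eta\;(1-e^{-\Gamma L})+\epsilon_S .
\label{sbl}
\end{equation}

We must check that a small tilt leaves (\ref{limit}) intact. The protected plane now has the basis $\cos\eta\ket\mu-\sin\eta\ket{v_0}$ and $\ket w$. Let $H_0$, $g_0$ and $h_0$ be the values of $H_Q$, $g$ and $h$ at $\eta=0$, and put $C={\rm diag}(\cos\eta,1)$. In this basis the matrix of $H_Q$ is
\[
CH_0C-\sin\eta\,(Cg_0\bra\mu+{\rm h.c.})+h_0\sin^2\eta\,\ket\mu\bra\mu .
\]
Because $\langle3|v_0\rangle=0$, the term in $\Delta_{31}$ does not contribute to $g_0$, and $\|g_0\|\le(\Delta_{21}+V)/2$. Also $\|CH_0C-H_0\|\le\Delta\sin^2\eta$. The two-level transition probability $T_\eta$ consequently differs from $T$ by at most
\begin{equation}
\zeta=L\Big[\frac32\Delta\sin^2\eta+(\Delta_{21}+V_{\max})\sin\eta\Big].
\end{equation}

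The leading terms of (\ref{zeno}) are now $\sin^4\eta+\cos^4\eta\,(1-T_\eta)$ for survival, and
\[
\cos^2\eta\,\big[s^2T_\eta+c^2\sin^2\eta\,(2-T_\eta)+I\big]
\]
for appearance. The interference term obeys $|I|\le2sc\sin\eta\sqrt{T_\eta(1-T_\eta)}\le sc\sin\eta$. It follows that
\begin{align}
|P_{\mu\mu}-(1-T)|&\le\epsilon_Z+\zeta+2\sin^2\eta,\label{lbl}\\
|P_{\mu e}-s^2T|&\le\epsilon_Z+s^2\zeta+sc\sin\eta+2\sin^2\eta .\nonumber
\end{align}

\section{Combining Strong Decoherence, KamLAND and the LSND Result}

Our sample model is (\ref{proj}) with the direction (\ref{tilt}) and two power laws,
\begin{equation}
\Gamma=\frac{0.4}{\rm km}\Big(\frac{E}{30~{\rm MeV}}\Big)^6,\quad
\tan\eta=\Big(\frac{24~{\rm MeV}}E\Big)^4 .
\label{model}
\end{equation}
The constants are chosen to match (\ref{bfsP})--(\ref{bfsG}) in the LSND range, and are not otherwise optimized. The rate grows without interruption. What falls with energy is the overlap of the monitored state with $\ket\mu$.

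\emph{LSND and KARMEN.} Table~\ref{tab} compares (\ref{sbl}) with the best fit of~\cite{bfs}. The correction $\epsilon_S$ is below $5\%$ of the signal between $25$ and $53$~MeV.

\begin{table}[h]
\centering
\begin{tabular}{|c|cc|cc|}
\hline\hline
 & \multicolumn{2}{c|}{LSND, 30 m} & \multicolumn{2}{c|}{KARMEN, 17.7 m}\\
$E$ (MeV) & Eq.~(\ref{model}) & Ref.~\cite{bfs} & Eq.~(\ref{model}) & Ref.~\cite{bfs}\\
\hline
20 & 0.31 & 1.65 & 0.18 & 0.99\\
25 & 1.87 & 2.29 & 1.10 & 1.38\\
30 & 2.81 & 2.55 & 1.66 & 1.54\\
35 & 2.53 & 2.44 & 1.50 & 1.47\\
40 & 2.03 & 2.10 & 1.21 & 1.26\\
45 & 1.58 & 1.68 & 0.96 & 1.01\\
50 & 1.22 & 1.27 & 0.76 & 0.76\\
\hline\hline
\end{tabular}
\caption{$10^3P_{\mu e}$ from the leading term of (\ref{sbl}), and from (\ref{bfsP})--(\ref{bfsG}).}
\label{tab}
\end{table}

Flux times cross section is approximately proportional to $y^4(3-2y)$, with $y=E/52.8$~MeV, and $91\%$ of this weight lies above $30$~MeV. There the two models agree to about $10\%$ or better, at both baselines. This is well inside the $31\%$ error on the LSND rate.

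In both models the weighted averages are about $1.8\times10^{-3}$ at LSND and $1.1\times10^{-3}$ at KARMEN. The first is about one standard deviation below the LSND value. The second is somewhat above KARMEN's $90\%$ limit for a flat probability, $0.85\times10^{-3}$. We therefore inherit the compromise of~\cite{bfs}, whose spectral analysis found the two experiments compatible.

\emph{Reactors.} Equation~(\ref{weak}) gives
\begin{equation}
|P_{ee}-P_{ee}^{\rm std}|\le2.1\times10^{-4}\Big(\frac E{4~{\rm MeV}}\Big)^6\frac L{180~{\rm km}} .
\end{equation}
Even at $8$~MeV this is only $0.013$ at KamLAND, $0.004$ at JUNO and about $10^{-4}$ at Daya Bay. The KamLAND distortion is thus the standard one, and the failure reported in~\cite{bm} is removed. At $4$~MeV our rate is $4\times10^{-25}$~GeV. For comparison, JUNO data limit a constant damping of the solar oscillation to $2.9\times10^{-22}$~GeV~\cite{juno}.

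\emph{Muon antineutrinos at high energy.} The rate is $3.5\times10^4$~km$^{-1}$ at $0.2$~GeV and $8.6\times10^6$~km$^{-1}$ at $0.5$~GeV. The corresponding tilts are $2.1\times10^{-4}$ and $5.3\times10^{-6}$. For $L\ge1$~m, the errors in (\ref{lbl}) are then below $10^{-5}$ when $E\ge0.5$~GeV on crustal paths up to $1300$~km. They are below $10^{-2}$ when $E\ge0.2$~GeV on any path through the Earth.

The survival dip is therefore undamped and sits at the standard energy. The only trace of matter is the potential $Vs^2$ in (\ref{HQ}). For any profile $T\le(\Delta_{\mu\mu}L/2)^2$, which is below $0.7\%$ above $500$~GeV. The loss of TeV muon events on which the IceCube limits~\cite{icecube} rest does not occur. At short baselines, the leading term of (\ref{sbl}) is below $10^{-7}$ above $0.2$~GeV, so the appearance signal that ruled out~\cite{bm} at NuTeV is absent.

Long-baseline appearance peaks at $P_{\mu e}\simeq0.043$. In the standard theory, the usual expansion~\cite{cervera} at $\Delta_{31}L=\pi$ gives the following ranges as the CP phase varies. For normal ordering they are $0.028$--$0.052$ at T2K and $0.022$--$0.043$ at NOvA. For inverted ordering they are $0.035$--$0.062$ and $0.042$--$0.071$. Our value lies inside both T2K ranges, and where the two NOvA ranges meet. The antineutrino data are still coarse: the NOvA sample of~\cite{nova} has $33$ candidates on a background of $14$, a $30\%$ statistical error on the signal.

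\emph{Room for MiniBooNE.} LSND does not fix the tilt above $200$~MeV. Suppose that $\sin^2\eta=1.3\times10^{-3}$ between $0.2$ and $1.25$~GeV, in place of (\ref{model}). Then (\ref{sbl}) gives $P_{\mu e}=2.5\times10^{-3}$ at MiniBooNE. This is the size needed for its antineutrino excess of $79\pm29$ events, since a flat probability of $2.6\times10^{-3}$ corresponds to $100$ events~\cite{miniboone}. Neutrino contamination of the beam, and the $\bar\nu_e$ depletion discussed below, would lower our yield somewhat.

At T2K, with $E=0.6$~GeV and $L=295$~km, this tilt gives $\zeta<0.016$. By (\ref{lbl}), $P_{\mu\mu}$ moves by less than $0.02$ and $P_{\mu e}$ by at most $0.011$. In contrast, obtaining the same MiniBooNE probability from (\ref{bfsP}) requires $\Gamma\simeq0.23$~km$^{-1}$. Then $\Gamma L>60$ at T2K, and the dip fills in to $P_{\mu\mu}\simeq1/2$. The protected plane thus admits a signal that the model of~\cite{bfs} cannot. It does not explain MiniBooNE's neutrino-mode excess.

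\emph{Electron antineutrinos at high energy.} Here the model departs visibly from the standard picture. Setting $T=0$ in (\ref{limit}) gives
\begin{equation}
P_{e\tau}=2s^2c^2=0.082
\label{etau}
\end{equation}
at short baselines, for $E\gtrsim0.2$~GeV. NOMAD limits $\nu_e\to\nu_\tau$ conversion to the percent level~\cite{nomad}. The same operator therefore cannot act on neutrinos, and CPT violation is indispensable to this model.

We know of no comparable limit for antineutrinos, but there is a mild tension with NuTeV. Its antineutrino beam contained $1.6\%$ of $\bar\nu_e$, so (\ref{etau}) mimics an appearance probability of about $-1.3\times10^{-3}$. The measured value corresponds to $(-0.15\pm0.55)\times10^{-3}$~\cite{nutev}, roughly two standard deviations away.

This tension disappears, at the price of one more scale, if $\ket v$ turns into $\ket e$ above about $30$~GeV. By (\ref{zeno}), $\bar\nu_e$ is then conserved and the other two flavors evolve with the $\mu$--$\tau$ block of $H$. That is also what the standard theory gives when $V\gg\Delta_{31}$.

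Finally, for an atmospheric flux ratio $\bar\nu_\mu/\bar\nu_e=2$, Eq.~(\ref{limit}) multiplies the $\bar\nu_e$ flux by $1-2s^2c^2+s^2(2-s^2)T$. This lies between $0.92$ and $1.00$. The effect is diluted by the larger neutrino event rate, but we have not tested it against the data.

\section{Extension to arbitrary dissipators: Why a Projector}

We return to the general equation (\ref{lind}). Take the $b_k$ traceless, write $\langle X,Y\rangle={\rm Tr}\,XY$ and $\|X\|_2^2=\langle X,X\rangle$ for Hermitian matrices, and measure the strength of the dissipator by $N=\sum_k\|b_k\|_2^2$. We shall prove the following.

\emph{If $P_{\mu\mu}(L)\le p<1/3$ at some baseline, then at that energy the Lindblad operators can be chosen so that $b_1=\lambda(\Pi-1/3)+r$, where $\Pi$ is a rank-one projector, $\lambda$ is real, and}
\begin{equation}
\|r\|_2^2+\sum_{k\ge2}\|b_k\|_2^2\le\frac{72\,\Delta^2L}{(1-3p)^2}.
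\label{rigid}
\end{equation}
The right-hand side does not depend on $N$.

The first step is a lower bound on the survival probability. Let $d_k$ be the smallest distance between two eigenvalues of $b_k$, counted with multiplicity. Put $\omega_k=d_k^2/2$ and $\Omega=\sum_k\omega_k$, and suppose $\Omega>0$. Let $\cP_k$ project onto the matrices that are diagonal in an eigenbasis of $b_k$, and write $X_k^\perp=X-\cP_kX$. The map $\cA$ is self-adjoint and nonnegative, with
\begin{equation}
a(X)^2\equiv\langle X,\cA X\rangle\ge\sum_k\omega_k\|X^\perp_k\|_2^2 .
\label{coercive}
\end{equation}
This follows by evaluating $\langle X,\cA X\rangle=\frac12\sum_k\|i[b_k,X]\|_2^2$ in those eigenbases.

The map $\cK X=-i[H,X]$ is antisymmetric and has norm at most $\Delta$. A commutator with a diagonal matrix has zero diagonal, so $\cP_k\cK\cP_k=0$. For every $k$ we therefore have
\[
|\langle Y,\cK X\rangle|\le\Delta\big(\|Y_k^\perp\|_2\|X\|_2+\|Y\|_2\|X_k^\perp\|_2\big).
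\]
Average this over $k$ with weights $\omega_k/\Omega$. The Cauchy--Schwarz inequality and (\ref{coercive}) give
\begin{equation}
|\langle Y,\cK X\rangle|\le\frac\Delta{\sqrt\Omega}\big[a(Y)\|X\|_2+\|Y\|_2\,a(X)\big].
\label{form}
\end{equation}

Now let $X(x)=\rho(x)-1/3$ with $\rho(0)=\ket\mu\bra\mu$, and let $Y(x)=e^{-(L-x)\cA}X(0)$. We have $\|X(0)\|_2^2=\|Y(L)\|_2^2=2/3$, and
\[
(\|X\|_2^2)'=-2a(X)^2,\qquad(\|Y\|_2^2)'=2a(Y)^2 .
\]
Both norms are thus at most $\sqrt{2/3}$ on $[0,L]$, and both $\int a\,dx$ are at most $\sqrt{L/3}$.

Moreover $\langle Y,X\rangle'=\langle Y,\cK X\rangle$. The product $\langle Y,X\rangle$ is nonnegative at $x=0$, because $e^{-L\cA}$ is a positive operator. It equals $P_{\mu\mu}-1/3$ at $x=L$. Integrating (\ref{form}) yields
\begin{equation}
P_{\mu\mu}(L)\ge\frac13-\frac{2\sqrt2}3\,\Delta\sqrt{\frac L\Omega}.
\end{equation}
Under our hypothesis, therefore,
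\begin{equation}
\Omega\le\Omega_*\equiv\frac{8\Delta^2L}{(1-3p)^2},
\label{omega}
\end{equation}
which is trivially true also for $\Omega=0$. This holds for every set of operators that represents $\cA$.

The second step uses that freedom. A real orthogonal mixing of the $b_k$ leaves $\cA$ unchanged. Diagonalizing their Gram matrix leaves eight mutually orthogonal operators, some possibly zero, with norms $n_1\ge\dots\ge n_8$. Replace the two closest eigenvalues of $b_1$ by their mean. This writes $b_1=\lambda(\Pi-1/3)+r$, with $\|r\|_2^2=d_1^2/2\le\Omega_*$.

For the remaining operators, consider the four pairs $(b_{2j-1},b_{2j})$. The determinant of $b_{2j-1}\cos\varphi+b_{2j}\sin\varphi$ changes sign under $\varphi\to\varphi+\pi$, so it vanishes at some angle. At that angle the combination is traceless and singular, and its eigenvalues are $(\ell,0,-\ell)$. Its squared norm $2\ell^2$ is at least $n_{2j}^2$, so it contributes $\ell^2/2\ge n_{2j}^2/4$ to $\Omega$.

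Rotate all four pairs in this way and apply (\ref{omega}) to the rotated set. We obtain $\sum_jn_{2j}^2\le4\Omega_*$, and hence $\sum_{k\ge2}n_k^2\le8\Omega_*$. Adding the bound on $r$ proves (\ref{rigid}).

NOvA observes the $\bar\nu_\mu$ dip near $1.6$~GeV at $810$~km, with a depth consistent with nearly complete disappearance~\cite{nova}. Adopting the conservative value $p=1/6$, the right-hand side of (\ref{rigid}) is below $5$~km$^{-1}$.

LSND, for its part, sets a minimum strength. Neglecting $H$ over its baseline,
\[
P_{\mu e}\le1-P_{\mu\mu}\le L\,a(X(0))^2\le NL/2 ,
\]
so $N\gtrsim0.1$~km$^{-1}$ near $40$~MeV. If $N$ grows at least as $E^2$ from there, the left-hand side of (\ref{rigid}) is at most about $3\%$ of $N$ at $1.6$~GeV. If it grows at least as $E^4$, the fraction is at most about $2\times10^{-5}$. A dissipator of fixed shape can be made arbitrarily strong only if it is exactly of the form (\ref{proj}).

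For that form, the data also fix the direction. The absence of muon disappearance at near detectors requires $|v_\mu|$ to be close to $0$ or $1$, by (\ref{short}). The dip excludes the second option, since (\ref{zeno}) gives $P_{\mu\mu}\ge|v_\mu|^4-\epsilon_Z$. For $v_\mu=0$ the same equation gives
\begin{equation}
\frac{P_{\mu e}}{1-P_{\mu\mu}}=|v_\tau|^2 .
\label{ratio}
\end{equation}
The observed appearance then selects $\ket{v_0}$, up to a relative phase and the experimental error on $|v_\tau|$.

This explains why the diagonal models had to switch off. A dissipator that is diagonal in the Gell-Mann expansion in the mass basis commutes with sign changes of the mass eigenstates. If it has the form (\ref{proj}), $\ket v$ must then be a mass eigenstate. Short-baseline appearance saturates at $2|U_{ei}U_{\mu i}|^2\gtrsim0.02$, far above the accelerator limits.

\section{Speculations on the Origin of the Projector}

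Nothing above depends on a microscopic model, and we have none to offer. Equation~(\ref{proj}) is the average evolution in a random potential $\xi(x)\Pi$, with $\xi$ Gaussian and $\langle\xi(x)\xi(x')\rangle=2\Gamma\delta(x-x')$. An environment that couples to a single antineutrino field would thus give the required rank. If the coupling conserved muon number at high energy, the small tilt would be natural.

The exponents in (\ref{model}) are chosen rather than derived, and the proximity of $\ket v$ to $\ket{v_0}$ is required by data rather than explained. As in~\cite{bm}, but unlike~\cite{bfs}, the dissipator does not conserve $\langle H\rangle$.

The sixth power need not continue indefinitely. It would reach $\Gamma\sim E$ near $100$~GeV, where a Markovian description would be doubtful. One may freeze $\Gamma$ at its value at $0.5$~GeV without weakening any of the error estimates quoted above.

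\section{In Lieu of Conclusions}

One non-diagonal Lindblad operator reconciles the CPT violating proposal of~\cite{bm} with KamLAND and with complete positivity, and removes its large appearance signal at NuTeV. Unlike the model of~\cite{bfs}, it needs no cutoff on the rate, and it can accommodate the MiniBooNE antineutrino excess while keeping the T2K dip. By (\ref{rigid}), there are only two possibilities within (\ref{lind}). Either the dissipator at NOvA energies is no stronger than some tens per kilometer, or a single projector dominates it.

Two comparisons remain open. The atmospheric electron samples, and the joint neutrino and antineutrino appearance spectra of T2K and NOvA, need a numerical fit. The familiar strain between LSND and KARMEN also remains.

The model is easy to falsify. JSNS$^2$ should see $P_{\mu e}$ of order $10^{-3}$, while JUNO should see no damping. Long-baseline experiments should find the antineutrino ratio (\ref{ratio}) independent of baseline and matter density, with no term in the CP phase. A short-baseline GeV beam should show the conversion (\ref{etau}) for electron antineutrinos and none for electron neutrinos.

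\begin{thebibliography}{99}

\bibitem{ehns} J.~Ellis, J.~S.~Hagelin, D.~V.~Nanopoulos and M.~Srednicki, Nucl.\ Phys.\ B {\bf 241}, 381 (1984).

\bibitem{wald} R.~M.~Wald, Phys.\ Rev.\ D {\bf 21}, 2742 (1980).

\bibitem{lsnd} A.~Aguilar {\it et al.} (LSND), Phys.\ Rev.\ D {\bf 64}, 112007 (2001).

\bibitem{jsns} D.~H.~Lee {\it et al.} (JSNS$^2$), arXiv:2602.06274.

\bibitem{bm} G.~Barenboim and N.~E.~Mavromatos, JHEP {\bf 01}, 034 (2005), hep-ph/0404014.

\bibitem{kamland} T.~Araki {\it et al.} (KamLAND), Phys.\ Rev.\ Lett.\ {\bf 94}, 081801 (2005).

\bibitem{bfs} P.~Bakhti, Y.~Farzan and T.~Schwetz, JHEP {\bf 05}, 007 (2015), arXiv:1503.05374. For a related treatment of the gallium anomaly see Y.~Farzan and T.~Schwetz, arXiv:2306.09422.

\bibitem{icecube} R.~Abbasi {\it et al.} (IceCube), arXiv:2610.14144.

\bibitem{lindblad} G.~Lindblad, Commun.\ Math.\ Phys.\ {\bf 48}, 119 (1976); V.~Gorini, A.~Kossakowski and E.~C.~G.~Sudarshan, J.\ Math.\ Phys.\ {\bf 17}, 821 (1976).

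\bibitem{fss} Y.~Farzan, T.~Schwetz and A.~Yu.~Smirnov, JHEP {\bf 07}, 067 (2008), arXiv:0805.2098.

\bibitem{bmsw} G.~Barenboim, N.~E.~Mavromatos, S.~Sarkar and A.~Waldron-Lauda, Nucl.\ Phys.\ B {\bf 758}, 90 (2006).

\bibitem{nutev} S.~Avvakumov {\it et al.} (NuTeV), Phys.\ Rev.\ Lett.\ {\bf 89}, 011804 (2002).

\bibitem{karmen} B.~Armbruster {\it et al.} (KARMEN), Phys.\ Rev.\ D {\bf 65}, 112001 (2002).

\bibitem{miniboone} A.~A.~Aguilar-Arevalo {\it et al.} (MiniBooNE), Phys.\ Rev.\ Lett.\ {\bf 121}, 221801 (2018), Table I.

\bibitem{zeno} P.~Facchi and S.~Pascazio, Phys.\ Rev.\ Lett.\ {\bf 89}, 080401 (2002).

\bibitem{zenobounds} D.~Burgarth, P.~Facchi, H.~Nakazato, S.~Pascazio and K.~Yuasa, arXiv:1807.02036; Z.~Gong, N.~Yoshioka, N.~Shibata and R.~Hamazaki, arXiv:2001.03421.

\bibitem{stodolsky} L.~Stodolsky, Phys.\ Rev.\ D {\bf 36}, 2273 (1987); K.~Stankevich, A.~Studenikin and M.~Vyalkov, arXiv:2603.25344.

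\bibitem{flm} A.~Friedland, C.~Lunardini and M.~Maltoni, Phys.\ Rev.\ D {\bf 70}, 111301 (2004), hep-ph/0408264.

\bibitem{dgg} A.~de Gouv\^ea and Y.~Grossman, Phys.\ Rev.\ D {\bf 74}, 093008 (2006), hep-ph/0602237.

\bibitem{npz} H.~Nunokawa, S.~Parke and R.~Zukanovich Funchal, Phys.\ Rev.\ D {\bf 72}, 013009 (2005).

\bibitem{juno} M.~Beccaria and C.~A.~Ternes, arXiv:2606.13362.

\bibitem{cervera} A.~Cervera {\it et al.}, Nucl.\ Phys.\ B {\bf 579}, 17 (2000).

\bibitem{nova} M.~A.~Acero {\it et al.} (NOvA), Phys.\ Rev.\ D {\bf 106}, 032004 (2022), arXiv:2108.08219.

\bibitem{nomad} P.~Astier {\it et al.} (NOMAD), Nucl.\ Phys.\ B {\bf 611}, 3 (2001).

\end{thebibliography}

\end{document}
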